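\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{SM}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Tr}{Tr}

\title[A Positive Basis and Chern Classes of Positroid Cells]{A Positive Basis of the Degenerate Affine Hecke Algebra and Chern Classes of Open Positroid Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a straightening law, indexed by partial matchings, for the degenerate affine Hecke algebra of $GL_k$. It produces a basis whose structure constants are nonnegative integers, and this basis descends to the cyclotomic quotients by $x_1^\ell$. As an application, the Segre--MacPherson class of any open positroid variety is written as a nonnegative combination of explicit symmetric functions. We also show that Kumar's positivity conjecture for Chern classes of Richardson cells in type $A$ is equivalent to a statement about this basis. The conjecture itself is not proved here.
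\end{abstract}

\maketitle

\section{Introduction}

The Grassmannian $\Gr_k(\bbC^n)$ is stratified by the open positroid varieties $\mathring\Pi_f$, which are the images of certain open Richardson varieties of the complete flag variety \cite{KLS}. Fan, Guo, Su and Xiong \cite{FGSX} computed their Segre--MacPherson classes as sums over periodic pipe dreams. Su, Xiong and Zhong \cite{SXZ} extended this computation to motivic Chern classes. Both papers rest on recursions in a Hecke algebra of rank $n$.

The main open problem about these classes concerns signs. The Chern--Schwartz--MacPherson (CSM) class of a Schubert cell is a nonnegative combination of Schubert classes \cite{Huh,AMSS}. Kumar \cite[Conjecture B]{Kum} conjectured that the same holds for every open Richardson variety; see also \cite[Section 9]{FGX}. By pushing forward, this would imply the corresponding statement for $\mathring\Pi_f$. One consequence of the conjecture, the sign alternation of the structure constants of Segre--MacPherson classes, was proved in \cite{SSW}. The Pieri rules of \cite{FGX} give special cases. In type $A$ the conjecture would follow from the Fomin--Kirillov nonnegativity conjecture through the action constructed in \cite{Lee}, but that conjecture has been disproved \cite{FK}.

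We do not settle Kumar's conjecture, even for positroid varieties. We prove a different positivity theorem, in the algebra that governs the problem, and we determine how the two statements are related.

The affine Hecke algebra has the Iwahori--Matsumoto basis \cite{IM}, whose structure constants count points over finite fields. Let $H_k$ be its degeneration, generated by variables $x_1,\dots,x_k$ and a copy $\{T_w\}$ of the symmetric group $S_k$. The usual basis $\{x^\alpha T_w\}$ of $H_k$ has structure constants of both signs; for instance, $T_1x_2=x_1T_1-1$. Write $\alpha\in\bbN^k$ as $g\lambda$, with $g\in S_k$ and $\lambda$ a partition, and put
\[
X^\alpha=T_g\,x^\lambda\,T_g^{-1}.
\]
This element does not depend on the choice of $g$. Our main result is the following.

\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:cyc}]\label{thm-A}
The elements $X^\alpha T_w$, for $\alpha\in\bbN^k$ and $w\in S_k$, form a $\bbZ$-basis of $H_k$ with nonnegative structure constants. For every $\ell\geq1$, those with all $\alpha_i<\ell$ form a basis of $H_k/(x_1^\ell)$ with nonnegative structure constants.
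\end{thm}

The proof uses an explicit straightening law (Theorem \ref{thm:str}). It deforms the relation $x_Ux_V=x_{U\cap V}x_{U\cup V}$ between squarefree monomials and has the shape of Wick's formula. The closest antecedent known to us is the use of Jucys--Murphy elements for normal ordering in the higher Capelli identities \cite{Ok}.

There are two applications. In Section \ref{sec:conj} we show that Kumar's conjecture for all $\Fl_n$ holds if and only if multiplication by Schubert polynomials is positive on the sufficiently regular elements of this basis. In Section \ref{sec:comb} we read the pipe dreams of \cite{FGSX,SXZ} one column at a time. This replaces the Hecke algebra of rank $n$ by $H_k$, and gives the following formula. The polynomials $P_\sigma$ in it are the sums of products of distinct positive roots defined in \eqref{eq:P}.

\begin{thm}[Theorem \ref{thm:pos}]\label{thm-B}
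For every open positroid variety $\mathring\Pi_f\subset\Gr_k(\bbC^n)$, the straightening law produces nonnegative integers $N_f(\lambda,\sigma)$, indexed by partitions $\lambda$ and permutations $\sigma\in S_k$, such that
\[
\ssm(\mathring\Pi_f)=\prod_{i=1}^k(1+x_i)^{-n}\sum_{\lambda,\sigma}N_f(\lambda,\sigma)\,\partial_{w_0}(x^\lambda P_\sigma).
\]
\end{thm}

The functions $\partial_{w_0}(x^\lambda P_\sigma)$ need not be Schur positive, so Theorem \ref{thm-B} does not imply Schubert positivity. All our results are cohomological. We make no claim about motivic Chern classes.

\section{Preliminaries}
In this section we fix notation and recall how CSM classes are computed in the Hecke algebra.

\subsection{The degenerate affine Hecke algebra}
Write $[m]=\{1,\dots,m\}$ and $\partial_i=(1-s_i)/(x_i-x_{i+1})$. The ring $H_k$ is generated by $\bbZ[x]=\bbZ[x_1,\dots,x_k]$ and elements $T_w$ for $w\in S_k$. The relations are $T_e=1$, $T_vT_w=T_{vw}$ and
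\begin{equation}\label{eq:rel}
T_i\,\varphi=(s_i\varphi)\,T_i+\partial_i\varphi\qquad(\varphi\in\bbZ[x]),
\end{equation}
where $T_i=T_{s_i}$. The elements $x^\alpha T_w$ form a basis \cite[Chapter 3]{Kl}. The ring is filtered by degree in $x$, and its associated graded ring is $\bbZ[x]\rtimes S_k$. It acts on $\bbZ[x]$ with $T_i$ acting as $s_i+\partial_i$.

We write $t_{pq}$ for $T_w$ when $w$ is the transposition $(p\ q)$. Since $x_1$ commutes with $T_2,\dots,T_{k-1}$, the element $y_p=T_gx_1T_g^{-1}$ depends only on $p=g(1)$. Relation \eqref{eq:rel} gives $x_{p+1}=T_px_pT_p-T_p$. By induction,
\begin{equation}\label{eq:JM}
x_p=y_p-\sum_{q<p}t_{qp}.
\end{equation}

Define operators $T_{u/v}$ on $\bbZ[x]$ by the identity $T_u\varphi=\sum_v(T_{u/v}\varphi)\,T_v$ in $H_k$. Then
\begin{equation}\label{eq:mult}
T_{u/v}(\varphi\psi)=\sum_z(T_{u/z}\varphi)(T_{z/v}\psi).
\end{equation}
Conjugating \eqref{eq:JM} by $T_u$ gives
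\begin{equation}\label{eq:chev}
T_ux_i=x_{u(i)}T_u+\sum_{\substack{j>i\\u(j)<u(i)}}T_ut_{ij}-\sum_{\substack{j<i\\u(j)>u(i)}}T_ut_{ij}.
\end{equation}
In particular, $T_{u/v}=0$ unless $v\leq u$ in the Bruhat order.

\subsection{CSM classes of open Richardson varieties}
For a constructible subset $Z$ of a smooth projective variety $X$, the Segre--MacPherson class is $\ssm(Z)=\csm(Z)/c(T_X)$. Let $X(u)^\circ$ and $Y(v)^\circ$ be the Schubert and opposite Schubert cells in $\Fl_n$, and let $\mathring R_{v,u}=X(u)^\circ\cap Y(v)^\circ$. We view polynomials as cohomology classes by setting $x_i=-c_1(F_i/F_{i-1})$. The Schubert polynomials $\fS_w$ are then dual to the classes of the Schubert varieties $X(w)$.

We use three known facts:
\begin{enumerate}
\item $\int\csm(X(u)^\circ)\,\varphi=T_u(\varphi)|_{x=0}$, which is the adjoint form of the main theorem of \cite{AM};
\item $\int\csm(X(u)^\circ)\,\ssm(Y(v)^\circ)=\delta_{u,v}$, see \cite{AMSS};
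\item $\csm(\mathring R_{v,u})=\csm(X(u)^\circ)\,\ssm(Y(v)^\circ)$, see \cite[Theorem 1.2]{Sch}.
\end{enumerate}
Apply (1) to $\varphi\psi$, where $\psi$ represents $\ssm(Y(v)^\circ)$. Since $T_u(\varphi\psi)=\sum_z(T_{u/z}\varphi)\,T_z(\psi)$, facts (2) and (3) yield
\begin{equation}\label{eq:rich}
\int\csm(\mathring R_{v,u})\,\varphi=(T_{u/v}\varphi)|_{x=0}.
\end{equation}
Thus Kumar's conjecture for $\Fl_n$ says that $T_{u/v}\fS_w$ has nonnegative constant term for all $u,v,w\in S_n$.

\section{The straightening law}
In this section we attach an element of $H_k$ to each subset of $[k]$ and compute the product of two such elements.

For $U\subset[k]$ of size $m$, choose $g\in S_k$ with $g([m])=U$ and put
\[
\omega_U=T_g\,x_1\cdots x_m\,T_g^{-1}.
\]
The monomial $x_1\cdots x_m$ commutes with $T_i$ for $i\neq m$, so $\omega_U$ is independent of $g$. We have $\omega_\varnothing=1$.

\begin{lem}\label{lem:omega}
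\begin{enumerate}
\item $T_g\omega_U=\omega_{g(U)}T_g$ for all $g\in S_k$.
\item If $U\subset V$, then $\omega_U$ and $\omega_V$ commute.
\item If $p\notin U$, then $\omega_{U\cup\{p\}}=\omega_U\bigl(y_p-\sum_{q\in U}t_{qp}\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definition. For (2), conjugate so that both sets are initial segments. Both elements are then polynomials. For (3), conjugate so that $U=[m]$ and $p=m+1$, and use \eqref{eq:JM}.
\end{proof}

Let $\mathcal M(U,V)$ be the set of partial matchings between $U\smallsetminus V$ and $V\smallsetminus U$, including the empty matching. For $M\in\mathcal M(U,V)$, let $U_M\subset U$ and $V_M\subset V$ be the sets of matched elements. Let $t_M$ be the product of the commuting transpositions $t_{qp}$ over the pairs in $M$.

\begin{thm}\label{thm:str}
For all $U,V\subset[k]$,
\[
\omega_U\,\omega_V=\sum_{M\in\mathcal M(U,V)}\omega_{U\cap V}\;\omega_{(U\cup V)\smallsetminus V_M}\;t_M.
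\]
\end{thm}

\begin{proof}
We use induction on $|V\smallsetminus U|$. If $V\subset U$, the claim is Lemma \ref{lem:omega}(2). Otherwise, choose $p\in V\smallsetminus U$ and put $V'=V\smallsetminus\{p\}$. By Lemma \ref{lem:omega}(3) and the induction hypothesis,
\begin{equation}\label{eq:ind}
\omega_U\omega_V=\omega_{U\cap V}\sum_{M\in\mathcal M(U,V')}\omega_{R_M}\,t_M\Bigl(y_p-\sum_{q\in V'}t_{qp}\Bigr),
\end{equation}
where $R_M=(U\cup V')\smallsetminus V'_M$.

Fix $M$. The permutation $t_M$ fixes $p$ and carries $V'$ to the set $A=(V'\smallsetminus V'_M)\cup U_M$. This set lies in $R_M$. Its complement in $R_M$ is the set $B$ of unmatched elements of $U\smallsetminus V$. Using Lemma \ref{lem:omega}(3) again, we get
\begin{align*}
\omega_{R_M}\,t_M\Bigl(y_p-\sum_{q\in V'}t_{qp}\Bigr)
&=\omega_{R_M}\Bigl(y_p-\sum_{q\in A}t_{qp}\Bigr)t_M\\
&=\omega_{R_M\cup\{p\}}\,t_M+\sum_{q\in B}\omega_{R_M}\,t_{qp}\,t_M.
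\end{align*}
The first term belongs to $M$, regarded as an element of $\mathcal M(U,V)$ in which $p$ is unmatched. The other terms belong to the matchings obtained from $M$ by pairing $p$ with $q$. Every element of $\mathcal M(U,V)$ arises exactly once in this way, so \eqref{eq:ind} is the required sum.
\end{proof}

\begin{example}
Omitting braces from subsets, we have $\omega_1\omega_2=\omega_{12}+\omega_1t_{12}$ and
\[
\omega_{12}\omega_{34}=\omega_{1234}+\omega_{124}(t_{13}+t_{23})+\omega_{123}(t_{14}+t_{24})+\omega_{12}(t_{13}t_{24}+t_{14}t_{23}).
\]
\end{example}

\section{The positive basis}
In this section we deduce Theorem \ref{thm-A} from the straightening law.

For $\alpha\in\bbN^k$, the sets $\{i:\alpha_i\geq j\}$ form a chain. If $\alpha=g\lambda$ with $\lambda$ a partition, they are the images under $g$ of initial segments. Therefore
\[
X^\alpha=\prod_{j\geq1}\omega_{\{i\,:\,\alpha_i\geq j\}}.
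\]
This shows that $X^\alpha$ is well defined. It also shows that the $X^\alpha$ are exactly the products $\omega_{U_1}\cdots\omega_{U_m}$ with $U_1\subset\dots\subset U_m$. Let $H_k^+$ be the set of nonnegative integer combinations of the elements $X^\alpha T_w$.

\begin{thm}\label{thm:main}
The elements $X^\alpha T_w$ form a $\bbZ$-basis of $H_k$, and $H_k^+$ is closed under multiplication.
\end{thm}

\begin{proof}
In the associated graded ring, $X^\alpha T_w$ has image $x^\alpha T_w$. This proves the first assertion.

By Lemma \ref{lem:omega}(1), any product of basis elements has the form $\omega_{U_1}\cdots\omega_{U_m}T_w$. We fix $m$, allow empty sets, and show that all such elements lie in $H_k^+$. Let $\mathbf a$ be the weakly increasing rearrangement of $(|U_1|,\dots,|U_m|)$. Let $d$ be the number of pairs $i<j$ with $|U_i|>|U_j|$. We use induction on $\mathbf a$ in the lexicographic order and, for fixed $\mathbf a$, on $d$.

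Suppose first that two adjacent sets $U=U_i$ and $V=U_{i+1}$ are incomparable. Apply Theorem \ref{thm:str} to them, and move each $t_M$ to the right using Lemma \ref{lem:omega}(1). The other sets keep their sizes. In every term, the sizes $|U|$ and $|V|$ are replaced by
\[
|U\cap V|<\min(|U|,|V|)\qquad\text{and}\qquad|U\cup V|-|M|\geq\max(|U|,|V|).
\]
Hence $\mathbf a$ decreases, and every term lies in $H_k^+$ by induction.

Suppose now that any two adjacent sets are comparable. If $U_i\supsetneq U_{i+1}$ for some $i$, we exchange the two factors by Lemma \ref{lem:omega}(2). This preserves $\mathbf a$ and lowers $d$. Otherwise $U_1\subset\dots\subset U_m$, and the element is a member of the basis.
\end{proof}

The proof is an algorithm that computes the structure constants without subtraction.

\begin{cor}\label{cor:cyc}
The two-sided ideal $(x_1^\ell)$ is spanned by the elements $X^\alpha T_w$ with $\max_i\alpha_i\geq\ell$. The remaining elements form a basis of $H_k/(x_1^\ell)$ with nonnegative structure constants.
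\end{cor}

\begin{proof}
If $\max_i\alpha_i\geq\ell$, then $X^\alpha$ is conjugate to a monomial $x^\lambda$ with $\lambda_1\geq\ell$, so it lies in the ideal. Thus the remaining $\ell^kk!$ elements span the quotient. Over $\bbC$ the quotient has dimension $\ell^kk!$, by the basis theorem for degenerate cyclotomic Hecke algebras \cite[Section 7.5]{Kl}. Hence these elements are linearly independent in the quotient. Both assertions now follow from Theorem \ref{thm:main}.
\end{proof}

\section{Comparison with Kumar's conjecture}\label{sec:conj}
In this section we restate the conjecture in terms of $H_n^+$. The key step turns an arbitrary coefficient of $T_{u/v}\varphi$ into a constant term for a larger symmetric group. For Macdonald's skew divided differences, coefficient lifting is studied by Hwang \cite{Hw}.

\begin{lem}\label{lem:lift}
Let $u,v\in S_n$ and $\alpha\in\bbN^n$, and put $N=n+|\alpha|$. There exist $\tilde u,\tilde v\in S_N$ such that, for every $\varphi\in\bbZ[x_1,\dots,x_n]$, the coefficient of $x^\alpha$ in $T_{u/v}\varphi$ equals $(T_{\tilde u/\tilde v}\varphi)|_{x=0}$.
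\end{lem}

\begin{proof}
Divide $[N]$ into consecutive blocks of sizes $\alpha_1+1,\dots,\alpha_n+1$, with smallest elements $b_1<\dots<b_n$. For $z\in S_n$, let $\hat z\in S_N$ be the permutation whose first $n$ values are $b_{z(1)},\dots,b_{z(n)}$ and whose other values increase.

Every permutation between $\hat v$ and $\hat u$ in the Bruhat order lies in the coset $\hat uS_n=\hat vS_n$. So \eqref{eq:mult} and \eqref{eq:chev} give
\begin{equation}\label{eq:pattern}
T_{\hat u/\hat v}\varphi=(T_{u/v}\varphi)(x_{b_1},\dots,x_{b_n}).
\end{equation}
Let $c=\prod_p(s_{b_p+\alpha_p-1}\cdots s_{b_p+1}s_{b_p})$, and set $\tilde u=c\hat u$ and $\tilde v=\hat v$. Expanding $T_cT_{\hat u}\varphi$, we obtain
\[
T_{\tilde u/\tilde v}\varphi=\sum_{z\leq c}T_{c/z}\bigl(T_{\hat u/z^{-1}\hat v}\,\varphi\bigr).
\]

A nonzero term requires $z^{-1}\hat v\leq\hat u$. The permutation $z$ preserves each block, and $b_p$ is the smallest element of its block. Comparing the sets of the first $n$ values therefore shows that $z$ fixes every $b_p$. It follows that $z^{-1}\hat v$ and $\hat u$ lie in the same coset of $S_n\times S_{N-n}$. Since the last $N-n$ values of $\hat u$ increase, so do those of $z^{-1}\hat v$. Hence $z=e$.

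The letters of $c$ are distinct, so $T_{c/e}$ is the divided difference $\partial_c$. Finally, $\partial_{b+a-1}\cdots\partial_b(x_b^m)$ has constant term $\delta_{a,m}$. The lemma now follows from \eqref{eq:pattern}.
\end{proof}

\begin{thm}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item Kumar's conjecture holds for $\Fl_n$ for all $n$.
\item For all $n$ and all $u,v,w\in S_n$, we have $T_{u/v}\fS_w\in\bbN[x]$.
\item For all $n$ and all $u,w\in S_n$, we have $X^\alpha T_u\fS_w\in H_n^+$ whenever any two entries of $\alpha$ differ by at least $\ell(w)$.
\end{enumerate}
\end{thm}

\begin{proof}
Schubert polynomials are unchanged by the inclusion $S_n\subset S_N$. Thus (1) and (2) are equivalent by \eqref{eq:rich} and Lemma \ref{lem:lift}.

Left multiplication by $T_g$ permutes our basis, so in (3) we may assume that $\alpha=\lambda$ is a partition. Then
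\[
X^\lambda T_u\fS_w=\sum_vx^\lambda\,(T_{u/v}\fS_w)\,T_v.
\]
If $x^\beta$ occurs in $T_{u/v}\fS_w$, then $|\beta|\leq\ell(w)$. Hence $\lambda+\beta$ is a partition and $x^{\lambda+\beta}=X^{\lambda+\beta}$. The coefficients of $X^\lambda T_u\fS_w$ in our basis are therefore exactly the coefficients of the polynomials $T_{u/v}\fS_w$. This proves that (2) and (3) are equivalent.
\end{proof}

\begin{rem}
If $w$ is dominant, then $\fS_w=x^\mu$ for a partition $\mu$, and Theorem \ref{thm:main} gives (3) with no restriction on $\alpha$. For general $w$ some restriction is needed, because $\fS_{s_2}=\omega_1+\omega_2-t_{12}$ does not lie in $H_3^+$. This is why Theorem \ref{thm:main} does not imply the conjecture.
\end{rem}

\section{Formula for open positroid varieties}\label{sec:comb}
In this section we express the class of $\mathring\Pi_f$ as a trace on $H_k$ and prove Theorem \ref{thm-B}.

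\subsection{Pipe dreams}
Open positroid varieties in $\Gr_k(\bbC^n)$ are indexed by the bijections $f\colon\bbZ\to\bbZ$ satisfying
\[
f(i+n)=f(i)+n,\qquad i\leq f(i)\leq i+n,\qquad\sum_{i=1}^n(f(i)-i)=kn;
\]
see \cite{KLS}. Consider $n$-periodic tilings of a strip with $k$ rows, numbered from bottom to top, and with columns indexed by $\bbZ$. There are two tiles. A \emph{cross} joins left to right and bottom to top. A \emph{bump} joins left to top and bottom to right. Let $\mathsf{PD}(f)$ be the set of tilings in which, for every $i$, the pipe entering at the bottom of column $i$ leaves at the top of column $f(i)$. Put
\[
F_f=\sum_{D\in\mathsf{PD}(f)}\ \prod_{r=1}^kx_r^{\,\#\{\text{crosses in row $r$ of one period of $D$}\}}.
\]

Now let $x_1,\dots,x_k$ be the Chern roots of the dual of the tautological subbundle. The nonequivariant case of the formula in \cite[Section 7]{FGSX} is
\begin{equation}\label{eq:FGSX}
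\ssm(\mathring\Pi_f)=F_f\cdot\prod_{r=1}^k(1+x_r)^{-n}.
\end{equation}
Its K-theoretic form is proved in \cite[Section 7]{SXZ}.

\subsection{Traces}
For $h\in H_k$, let $\Tr(h)$ be the trace of right multiplication by $h$ on the free left $\bbZ[x]$-module $H_k$. It satisfies $\Tr(hh')=\Tr(h'h)$.

Fix a reduced word $s_{i_1}\cdots s_{i_L}$ for the longest element $w_0\in S_k$, and let $\beta_j=s_{i_1}\cdots s_{i_{j-1}}(x_{i_j}-x_{i_j+1})$. For $J\subset[L]$, let $s_J$ be the product of the corresponding subword, which need not be reduced. Define
\begin{equation}\label{eq:P}
P_\sigma=\sum_{J\,:\,\sigma s_J=w_0}\ \prod_{j\in J}\beta_j.
\end{equation}
In particular, $P_e=\Delta=\prod_{i<j}(x_i-x_j)$. Such subword sums occur in the restriction formula for stable bases \cite{Su}, and the next lemma is a version of that formula.

\begin{lem}\label{lem:trace}
We have $\Tr(x^\lambda T_\sigma)=\partial_{w_0}(x^\lambda P_\sigma)$.
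\end{lem}

\begin{proof}
Let $K=\bbQ(x_1,\dots,x_k)$. The assignment $T_i\mapsto s_i+\partial_i$ identifies $K\otimes_{\bbZ[x]}H_k$ with $K\rtimes S_k$. This ring has two left $K$-bases, $\{w\}$ and $\{T_w\}$. Let $\epsilon(h)$ be the coefficient of the identity in the first basis. Let $\eta(h)$ be the coefficient of $T_{w_0}$ in the second. Computing in the first basis gives $\Tr(h)=\sum_ww(\epsilon(h))$.

The change of basis is triangular for the Bruhat order. Hence $\eta(w)=0$ for $w\neq w_0$, and so $\eta(hw_0)=\epsilon(h)\eta(w_0)$. For the same reason, $\eta(h\varphi)=\eta(h)\,w_0(\varphi)$ for $\varphi\in K$.

With $\alpha_i=x_i-x_{i+1}$, we have $s_i=(T_i\alpha_i-1)(1+\alpha_i)^{-1}$. Substitute this for the letters of $w_0$ from left to right, each time moving the rational function past the remaining letters. We get
\[
w_0=\sum_{J\subset[L]}(-1)^{L-|J|}\,T_{s_J}\prod_{j\in J}\beta'_j\ \prod_{j=1}^L(1+\beta'_j)^{-1},
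\]
where $\beta'_j=s_{i_L}\cdots s_{i_{j+1}}\alpha_{i_j}$. Since $w_0\beta'_j=-\beta_j$, it follows that
\[
\eta(T_\sigma w_0)=(-1)^LP_\sigma\prod_{j=1}^L(1-\beta_j)^{-1}.
\]
Dividing by the case $\sigma=e$ gives $\epsilon(T_\sigma)=P_\sigma/\Delta$. The lemma follows, because $\partial_{w_0}\varphi=\sum_ww(\varphi/\Delta)$.
\end{proof}

For each $j$, the set $L_j=\{i:i<j\leq f(i)\}$ has $k$ elements. If $f(j)\neq j$, then $f^{-1}(j)\in L_j$; say it is the $a_j$-th smallest element. Put
\[
h_j=\begin{cases}
x_1\cdots x_{k-1}\,T_{k-1}T_{k-2}\cdots T_{a_j}&\text{if }f(j)\neq j,\\
x_1\cdots x_k&\text{if }f(j)=j,
\end{cases}
\qquad h_f=h_n\cdots h_2h_1.
\]
Relating the columns of a coloured vertex model to Hecke operators is a familiar technique; see \cite{BW}. In our setting it takes the following form.

\begin{prop}\label{prop:trace}
We have $F_f=\Tr(h_f)$.
\end{prop}

\begin{proof}
Label each pipe by the column where it enters. Pipes move only up and to the right, so the labels on the left side of column $j$ are the elements of $L_j$. Let $v_j(m)$ be the row carrying the $m$-th smallest of them. Then $v_j\in S_k$, and periodicity means that $v_{n+1}=v_1$. Conversely, compatible fillings of the $n$ columns with $v_{n+1}=v_1$ assemble into an element of $\mathsf{PD}(f)$. It therefore suffices to prove the following claim: the total weight of the fillings of column $j$ that carry $v_j$ to $v_{j+1}$ is the coefficient of $T_{v_j}$ in $T_{v_{j+1}}h_j$.

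If $f(j)=j$, the column consists of crosses. The claim then holds because $h_j$ is central.

Suppose that $f(j)\neq j$. A filling is determined by its nonempty set $I=\{r_1<\dots<r_m\}$ of bump rows, and it has weight $\prod_{r\notin I}x_r$. The new pipe enters row $r_1$. The pipe in row $r_b$ moves to row $r_{b+1}$ for $b<m$, and the pipe in row $r_m$ leaves at the top. Put $u=v_{j+1}$ and $v=v_js_{a_j}\cdots s_{k-1}$. Both permutations list the rows of the $k-1$ continuing pipes first. The last entry of $v$ is the row of the departing pipe, and the last entry of $u$ is the row of the new pipe. Thus the filling is admissible exactly when
\[
u(k)=r_1\qquad\text{and}\qquad v=\gamma_I^{-1}u,
\]
where $\gamma_I$ is the cycle $r_1\mapsto r_2\mapsto\dots\mapsto r_m\mapsto r_1$. The claim becomes
\begin{equation}\label{eq:pieri}
T_u\,x_1\cdots x_{k-1}=\sum_{I\,:\,\min I=u(k)}\Bigl(\prod_{r\notin I}x_r\Bigr)T_{\gamma_I^{-1}u}.
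\end{equation}

The monomial $x_1\cdots x_{k-1}$ commutes with $S_{k-1}$, so we may assume that $u=s_is_{i+1}\cdots s_{k-1}$ with $i=u(k)$. For $l=k-1,k-2,\dots,i$ in turn, apply the identity
\[
T_l\,x_1\cdots x_l=x_1\cdots x_{l-1}(x_{l+1}T_l+1).
\]
Let $I$ consist of $i$ and of those $l+1$ for which the summand $1$ is chosen. The resulting monomial is $\prod_{r\notin I}x_r$. The resulting permutation is the increasing product of the $s_l$ with $l\geq i$ and $l+1\notin I$. It sends $r_{b+1}-1$ to $r_b$, sends $k$ to $r_m$, and agrees with $u$ elsewhere. Hence it equals $\gamma_I^{-1}u$, which proves \eqref{eq:pieri}.
\end{proof}

\subsection{The formula}
Each $h_j$ lies in $H_k^+$. Straightening as in the proof of Theorem \ref{thm:main} writes $h_f$ as a sum of basis elements $X^\alpha T_w$, with repetitions. For each summand, let $g$ be the shortest permutation such that $\alpha=g\lambda$ with $\lambda$ a partition, and put $\sigma=g^{-1}wg$. Let $N_f(\lambda,\sigma)$ be the number of summands that give the pair $(\lambda,\sigma)$.

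\begin{thm}\label{thm:pos}
We have
\[
F_f=\sum_{\lambda,\sigma}N_f(\lambda,\sigma)\,\partial_{w_0}(x^\lambda P_\sigma).
\]
Dividing this sum by $\prod_i(1+x_i)^n$ gives $\ssm(\mathring\Pi_f)$. Dividing it by $\prod_{i<j}\bigl(1-(x_i-x_j)^2\bigr)$ gives $\csm(\mathring\Pi_f)$.
\end{thm}

\begin{proof}
The trace property gives $\Tr(X^\alpha T_w)=\Tr(x^\lambda T_\sigma)$. The formula for $F_f$ follows from Proposition \ref{prop:trace} and Lemma \ref{lem:trace}. The other two assertions follow from \eqref{eq:FGSX} and the identity
\[
c(T_{\Gr_k(\bbC^n)})=\prod_i(1+x_i)^n\Big/\prod_{i\neq j}(1+x_i-x_j).\qedhere
\]
\end{proof}

\begin{example}
Let $k=2$, $n=5$ and $f(i)=i+2$, so that $\mathring\Pi_f$ is the open stratum. Every $h_j$ equals $h=x_1T_1$. With $e_2=x_1x_2$, the straightening law reads $h^2=h+e_2$. Hence
\[
h_f=h^5=(1+3e_2+e_2^2)\,h+(e_2+2e_2^2).
\]
Since $\Tr(h)=1$ and $\Tr(1)=2$, we get $F_f=1+5e_2+5e_2^2$. Divide by $1-(x_1-x_2)^2$ and discard the Schur polynomials $s_\lambda$ with $\lambda_1>3$. The result is
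\[
\csm(\mathring\Pi_f)=1+s_{(2)}+2s_{(1,1)},
\]
in agreement with Kumar's conjecture.
\end{example}

\begin{thebibliography}{FGSX}

\bibitem[AM]{AM} P. Aluffi and L. C. Mihalcea, \emph{Chern--Schwartz--MacPherson classes for Schubert cells in flag manifolds}, Compos. Math. 152 (2016), 2603--2625.

\bibitem[AMSS]{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann and C. Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. 172 (2023); arXiv:1709.08697.

\bibitem[BW]{BW} A. Borodin and M. Wheeler, \emph{Colored stochastic vertex models and their spectral theory}, Ast\'erisque 437 (2022).

\bibitem[FGSX]{FGSX} N. J. Y. Fan, P. L. Guo, C. Su and R. Xiong, \emph{Chern classes of open projected Richardson varieties and of affine Schubert cells}, arXiv:2501.16172.

\bibitem[FGX]{FGX} N. J. Y. Fan, P. L. Guo and R. Xiong, \emph{Pieri and Murnaghan--Nakayama type rules for Chern classes of Schubert cells}, arXiv:2211.06802.

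\bibitem[FKc]{FK} \emph{A counterexample to the Fomin--Kirillov nonnegativity conjecture}, preprint, arXiv:2612.30228.

\bibitem[Huh]{Huh} J. Huh, \emph{Positivity of Chern classes of Schubert cells and varieties}, J. Algebraic Geom. 25 (2016), 177--199.

\bibitem[Hw]{Hw} B.-H. Hwang, \emph{Coefficient lifting for skew divided differences and triple Schubert coefficients}, arXiv:2610.21053.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965), 5--48.

\bibitem[Kl]{Kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge Tracts in Mathematics 163, Cambridge University Press, 2005.

\bibitem[KLS]{KLS} A. Knutson, T. Lam and D. E. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013), 1710--1752.

\bibitem[Kum]{Kum} S. Kumar, \emph{Conjectural positivity of Chern--Schwartz--MacPherson classes for Richardson cells}, arXiv:2208.03527.

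\bibitem[Lee]{Lee} S. J. Lee, \emph{Chern class of Schubert cells in the flag manifold and related algebras}, J. Algebraic Combin. 47 (2018), 213--231.

\bibitem[Ok]{Ok} A. Okounkov, \emph{Young basis, Wick formula, and higher Capelli identities}, Internat. Math. Res. Notices (1996), no.~17, 817--839.

\bibitem[Sch]{Sch} J. Sch\"urmann, \emph{Chern classes and transversality for singular spaces}, in Singularities in Geometry, Topology, Foliations and Dynamics, Birkh\"auser, 2017, 207--231.

\bibitem[SSW]{SSW} J. Sch\"urmann, C. Simpson and B. Wang, \emph{A new generic vanishing theorem on homogeneous varieties and the positivity conjecture for triple intersections of Schubert cells}, Compos. Math. 161 (2025).

\bibitem[Su]{Su} C. Su, \emph{Restriction formula for stable basis of the Springer resolution}, Selecta Math. 23 (2017), 497--518.

\bibitem[SXZ]{SXZ} C. Su, R. Xiong and C. Zhong, \emph{Motivic Chern classes of open projected Richardson varieties and of affine Schubert cells}, arXiv:2603.07269.

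\end{thebibliography}

\end{document}
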